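\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbf{T}(R)}

\begin{document}

\title{Gorenstein flat precovers exist by a counting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Liang proved that Gorenstein flat precovers exist over every
ring. We give a short proof that uses only textbook facts on purity,
Zorn's lemma and a count of homomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

Precovering classes, introduced by Enochs \cite{Eno} (see Definition
\ref{precover}), can take the place of the projective modules in
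homological algebra. They provide resolutions that are unique up to
homotopy, and hence relative derived functors \cite{EJ}.

Let $R$ be a ring. A \emph{complete flat resolution} is an exact
complex $\cdots\to F^{-1}\to F^0\to F^1\to\cdots$ of flat left
$R$-modules whose tensor product with each injective right $R$-module
is again exact. The modules isomorphic to $\Ker(F^0\to F^1)$ for such
a complex are called \emph{Gorenstein flat} \cite{EJT}. After Bican,
El Bashir and Enochs \cite{BBE} had settled the flat cover conjecture,
Gorenstein flat precovers were obtained over right coherent rings in
\cite{EJL} and over left GF-closed rings in \cite{YLiu}. Yang and
Liang \cite{YL} then removed all hypotheses on the ring. Their proof
uses purity for complexes to cogenerate a cotorsion pair by a set, and
then applies the Eklof--Trlifaj theorem \cite{ET} in its form for
Grothendieck categories \cite{AEGO}. Later \v{S}aroch and
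\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} showed, by deeper set-theoretic
methods, that even Gorenstein flat covers always exist. Our purpose is
an elementary proof of the theorem of Yang and Liang.

\begin{thmA}
Over an arbitrary ring $R$, each left $R$-module admits a Gorenstein
flat precover.
\end{thmA}

We write the precover of $M$ down as a direct sum. Its summands are
the modules $E/\eps E$, one for each homomorphism $E/\eps E\to M$,
where $\cdots\to E\xrightarrow{\eps}E\xrightarrow{\eps}E\to\cdots$
runs through the complete flat resolutions of this form with $E$ of
bounded size. The proof needs no cotorsion pairs, derived functors,
small object argument or purity for complexes. Nor does it assume the
existence of flat precovers.

The one substantial step is Lemma \ref{key}: the kernel of a map from
a large module to a small one contains a nonzero pure submodule of the
source. This statement is due to Bican and El Bashir
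\cite[Theorem 5]{BBE}. Their proof refines partitions transfinitely by
means of ``formal solutions'', and fills several pages in Schmeding's
detailed account \cite{Sch}. We prove it in two short steps, obtaining
the pure submodule as the image of a single difference $u-v$.

Several ideas are borrowed. Subtracting maps that agree modulo the
kernel already occurs in \cite{BBE}, and the first step of Lemma
\ref{key} is a closure argument of L\"owenheim--Skolem type; compare
\cite[Chapter 2]{AR}. El Bashir \cite[Theorem 2.1]{ElB} extended
\cite[Theorem 5]{BBE} to Grothendieck categories by a proof different
from the original one. We have not been able to compare that proof
with ours, and the two may overlap. The passage from Lemma \ref{key}
to precovers by Zorn's lemma follows \cite[Theorem 6]{BBE} and Holm
and J{\o}rgensen \cite[Section 2]{HJ}. Summing the terms of a complete
resolution is a device of Bennis and Mahdou \cite{BM}. Finally, the
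plan of precovering by resolutions before passing to modules, and the
observation that resolutions are closed under pure quotients, come
from \cite{YL}.

\section{Preliminaries}

Rings are associative and unital, and modules are unital left modules
unless a side is named. We write $|X|$ for the cardinality of a set
$X$, and $\kappa^+$ for the successor of a cardinal $\kappa$. The
character module of a module $E$ is
$E^*=\Hom_{\mathbb Z}(E,\mathbb Q/\mathbb Z)$.

\begin{df}\label{precover}
Given a class $\mathcal L$ of modules, an \emph{$\mathcal L$-precover}
of a module $M$ is a homomorphism $g\colon L\to M$ with
$L\in\mathcal L$ through which every homomorphism from a member of
$\mathcal L$ to $M$ factors. The class is \emph{precovering} if every
module has an $\mathcal L$-precover.
\end{df}

\begin{df}
Let $\Lambda$ be a ring. A submodule $K$ of a $\Lambda$-module $E$ is
\emph{pure} if $N\otimes_\Lambda K\to N\otimes_\Lambda E$ is injective
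for every right $\Lambda$-module $N$. In that case $E/K$ is a
\emph{pure quotient} of $E$.
\end{df}

The following classical facts are the only results we quote; see
\cite[Theorems 4.9 and 4.89]{Lam} and \cite[Theorem 6.4]{JL}.

\begin{lem}\label{facts}
Let $K\subseteq E$ be modules over any ring.
\begin{enumerate}
\item $E$ is flat if and only if $E^*$ is injective.
\item $K$ is pure in $E$ if and only if every finite system of linear
equations with constant terms in $K$ that is solvable in $E$ is
solvable in $K$.
\item If $K$ is pure in $E$, then $(E/K)^*$ is a direct summand of
$E^*$.
\end{enumerate}
\end{lem}

The next lemma is also standard \cite[Lemma 5.3.12]{EJ}.

\begin{lem}\label{small}
Let $\kappa\geq|\Lambda|$ be an infinite cardinal. Every nonzero
$\Lambda$-module $E$ has a nonzero pure submodule $S$ with
$|S|\leq\kappa$.
\end{lem}

\begin{proof}
Let $S_0$ be a nonzero cyclic submodule. Given $S_n$ with
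$|S_n|\leq\kappa$, there are at most $\kappa$ finite linear systems
with constant terms in $S_n$. Let $S_{n+1}$ be generated by $S_n$ and
one solution of each such system that is solvable in $E$. By Lemma
\ref{facts}(2), $S=\bigcup_nS_n$ is as required.
\end{proof}

\section{Gorenstein flat precovers exist by a counting argument}

We begin with the count.

\begin{lem}\label{key}
Let $\Lambda$ be a ring, $f\colon E\to M$ a homomorphism of
$\Lambda$-modules, and $\kappa$ an infinite cardinal with
$|\Lambda|,|M|\leq\kappa$. If $|E|>2^\kappa$, then $\Ker f$ contains a
nonzero pure submodule of $E$.
\end{lem}

\begin{proof}
Let $P=\Lambda^{(\kappa)}$ be the free module on $\kappa$ generators,
so that $|P|\leq\kappa$. Call a module \emph{small} if it has at most
$2^\kappa$ elements.

\emph{Step 1: a small submodule $D$.}
For a small submodule $X\subseteq E$, define the \emph{$X$-type} of a
homomorphism $u\colon P\to E$ to be the pair
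\[
\bigl(fu,\ u|_{u^{-1}(X)}\bigr).
\]
It consists of a map from $P$ to $M$ and a partial map from $P$ to
$X$, so there are at most $\kappa^\kappa\cdot(2^\kappa)^\kappa=2^\kappa$
$X$-types. Choose one homomorphism of each $X$-type that occurs, and
let $X'$ be the sum of $X$ and the images of the chosen homomorphisms.
Then $X'$ is small. Define an increasing chain and its union by
\[
D_\alpha=\Bigl(\sum_{\beta<\alpha}D_\beta\Bigr)'\quad(\alpha<\kappa^+),
\qquad D=\bigcup_{\alpha<\kappa^+}D_\alpha .
\]
All these submodules are small, because $\kappa^+\leq2^\kappa$. In
particular $D\neq E$.

\emph{Step 2: lifting a pure submodule of $E/D$.}
Let $\pi\colon E\to E/D$ be the projection. By Lemma \ref{small},
$E/D$ has a nonzero pure submodule $S$ with $|S|\leq\kappa$. Since $P$
is free on $\kappa$ generators, there is $u\colon P\to E$ with
$\pi u(P)=S$. The set $u(P)\cap D$ has at most $\kappa$ elements and
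$\kappa^+$ is regular, so this set lies in some $D_\alpha$. Thus
$u^{-1}(D)=u^{-1}(D_\alpha)$. Let $v$ be the chosen homomorphism with
the same $D_\alpha$-type as $u$. Its image lies in
$D_\alpha'=D_{\alpha+1}\subseteq D$, so
\[
fv=fu,\qquad \pi v=0,\qquad v=u\ \text{ on }u^{-1}(D).
\]
Put $K=(u-v)(P)$. The first equation gives $K\subseteq\Ker f$. The
second gives $\pi(u-v)=\pi u$, so $\pi(K)=S\neq0$. If
$\pi(u-v)(x)=0$, then $u(x)\in D$, and the third equation gives
$(u-v)(x)=0$. Hence $\pi$ maps $K$ isomorphically onto $S$. As $S$ is
pure in $E/D$, the composite
\[
N\otimes_\Lambda K\longrightarrow N\otimes_\Lambda E
\longrightarrow N\otimes_\Lambda(E/D)
\]
is injective for every right $\Lambda$-module $N$. So is its first
map, and therefore $K$ is pure in $E$.
\end{proof}

From now on $R$ is any ring and $\Lambda=R[\eps]/(\eps^2)$, with
$\eps$ central. A $\Lambda$-module is just an $R$-module with an
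endomorphism $\eps$ of square zero. An abelian group with such an
endomorphism is called \emph{exact} if $\Ker\eps=\Img\eps$. Let $\T$
be the class of $\Lambda$-modules $E$ such that $E$ is flat over $R$,
and $I\otimes_RE$ is exact both for $I=R$ and for every injective
right $R$-module $I$.

\begin{lem}\label{fold}
If $E\in\T$, then the $R$-module $E/\eps E$ is Gorenstein flat. Every
Gorenstein flat $R$-module is isomorphic to a direct summand of a
module of this form.
\end{lem}

\begin{proof}
For $E\in\T$, the complex
$\cdots\to E\xrightarrow{\eps}E\xrightarrow{\eps}E\to\cdots$ is a
complete flat resolution, and $E/\eps E\cong\eps E=\Ker\eps$.
Conversely, let $F$ be a complete flat resolution. Then
$E=\bigoplus_nF^n$, with $\eps$ acting as the differential, belongs to
$\T$. The module $E/\eps E=\bigoplus_n\Coker(F^{n-1}\to F^n)$ has the
summand $\Coker(F^{-2}\to F^{-1})\cong\Ker(F^0\to F^1)$.
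\end{proof}

\begin{lem}\label{closed}
The class $\T$ is closed under direct sums, direct limits and pure
quotients of $\Lambda$-modules.
\end{lem}

\begin{proof}
Direct sums and direct limits are exact, commute with tensor products
and preserve flatness. This gives the first two assertions. By Lemma
\ref{facts}(1) and the isomorphism
$(I\otimes_RE)^*\cong\Hom_R(I,E^*)$, a $\Lambda$-module $E$ lies in
$\T$ if and only if $E^*$ is injective over $R$ and $\Hom_R(I,E^*)$ is
exact for $I=R$ and for all injective $I$. These conditions pass to
direct summands of the right $\Lambda$-module $E^*$, so Lemma
\ref{facts}(3) gives the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $M$ be an $R$-module, regarded as a $\Lambda$-module with
$\eps M=0$, and fix an infinite cardinal $\kappa\geq|\Lambda|,|M|$.
Choose a set of representatives $g_j\colon E_j\to M$ $(j\in J)$, up to
isomorphism over $M$, of all $\Lambda$-homomorphisms to $M$ from
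members of $\T$ of cardinality at most $2^\kappa$. Put
\[
T=\bigoplus_{j\in J}E_j,\qquad g=(g_j)\colon T\to M,\qquad G=T/\eps T.
\]
By Lemmas \ref{closed} and \ref{fold}, $G$ is Gorenstein flat. We
show that the map $\bar g\colon G\to M$ induced by $g$ is a Gorenstein
flat precover.

First, every $\Lambda$-homomorphism $f\colon E\to M$ with $E\in\T$
factors through $g$. Indeed, consider the submodules
$K\subseteq\Ker f$ with $E/K\in\T$. They include $0$, and they are
closed under unions of chains because $\T$ is closed under direct
limits. By Zorn's lemma there is a maximal one, $K$. If
$K\subseteq L\subseteq\Ker f$ and $L/K$ is pure in $E/K$, then
$E/L\in\T$ by Lemma \ref{closed}, so $L=K$. Lemma \ref{key}, applied
to the induced map $E/K\to M$, now gives $|E/K|\leq2^\kappa$. This map
is therefore isomorphic to some $g_j$, and so $f$ factors through $g$.

Now let $\varphi\colon H\to M$ be an $R$-homomorphism with $H$
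Gorenstein flat. Lemma \ref{fold} provides $E\in\T$ and
$R$-homomorphisms $i\colon H\to E/\eps E$ and $p\colon E/\eps E\to H$
with $pi=\mathrm{id}_H$. The composite
$E\to E/\eps E\xrightarrow{\varphi p}M$ is $\Lambda$-linear, so it
equals $gh$ for some $\Lambda$-homomorphism $h\colon E\to T$. The
induced map $\bar h\colon E/\eps E\to G$ satisfies
$\bar g\bar h=\varphi p$. Hence $\varphi=\bar g\,(\bar hi)$, as
required.
\end{proof}

\end{document}
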